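\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Lam}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[The sharp growth range for attractors of elastic waves]{Strichartz estimates and the sharp growth range for attractors of heterogeneous elastic waves with localized damping}
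\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the semilinear Lam\'e system with variable coefficients and localized friction on a compact three-dimensional Riemannian manifold with clamped boundary. Seminario-Huertas obtained a smooth finite-dimensional global attractor for forces of less than cubic growth, and left the cubic case open. Under the same remaining hypotheses, we obtain the attractor for every growth exponent below five. We also show that the system is gradient and has an exponential attractor of finite dimension in the energy space. The range is sharp: we construct a smooth, defocusing, space-dependent force of quintic growth for which a smooth solution blows up in finite time. For forces analytic in the displacement, the geometric hypothesis can be replaced by the exponential stability of the linear problem. The main tool is a family of Strichartz estimates without loss for the Lam\'e system with Dirichlet condition.
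\end{abstract}

\maketitle

%=====================================================================
\section{Introduction}\label{sec:intro}
%=====================================================================

We ask how fast the restoring force in a partially damped elastic body may grow if the motion is to have a global attractor. Let $(M,g)$ be a compact connected three-dimensional Riemannian manifold with smooth nonempty boundary. The displacement $u(t,x)\in T_xM$ obeys
\begin{equation}\label{eq:main}
\begin{cases}
\varrho(x)\partial_t^2u-\Lam u+a(x)\partial_tu+f(x,u)=h(x) & \text{in } (0,\infty)\times M,\\
u=0 & \text{on } (0,\infty)\times\partial M,
\end{cases}
\end{equation}
with initial data of finite energy, where
\[
\Lam u=\dv\bigl(\lambda(\dv u)\,g+\mu\,\mathcal L_ug\bigr).
\]
The density $\varrho$ and the moduli $\lambda,\mu$ are smooth functions, the friction $a\ge0$ is bounded below only on an open set $\omega$, and $\|\partial_uf(x,u)\|\le C(1+|u|^\gamma)$. Thus $\gamma=2$ is cubic growth and $\gamma=4$ is quintic growth.

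For a Euclidean body with linear friction acting everywhere, attractors were obtained in \cite{BSMS23,BMS26} for forces of at most cubic growth. Faster growth is treated in \cite{YZSZ26} in the presence of nonlinear damping on the whole body. The closest work is that of Seminario-Huertas \cite{SH26}. He introduced a geometric hypothesis (G) on $\omega$, derived unique continuation and observability from it, and obtained the attractor of \eqref{eq:main} for $\gamma<2$ \cite[Theorem~8.1]{SH26}. The case $\gamma=2$ is left open in \cite[Remark~8.5]{SH26}, where the lack of Strichartz estimates up to the boundary is named as one of the obstacles.

For scalar waves it is well known that Strichartz estimates allow one to pass the cubic exponent. We refer to Kapitanski \cite{Kap95} and to Kalantarov, Savostianov and Zelik \cite{KSZ16} for full damping, and to Dehman, Lebeau and Zuazua \cite{DLZ03} and Joly and Laurent \cite{JL13} for localized damping. On manifolds with boundary the scalar estimates are due to Burq, Lebeau and Planchon \cite{BLP08} and to Blair, Smith and Sogge \cite{BSS09}, building on \cite{SS07}. They rest on a reflection of the solution across the boundary, which does not apply to the Lam\'e system because a clamped boundary couples pressure and shear waves. In the whole space, Strichartz estimates for elastic waves are known, see \cite{KKLS21}.

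Our approach is to extend the solution by zero. This creates a source carried by the boundary, which is square integrable by the classical hidden regularity \cite{Lio88}, and the two families of waves can then be separated. From \cite{SS07,BSS09} we take the decomposition according to the angle $\theta$ between a wave and the boundary, the time intervals of length $\theta$, and the gain of a power of $\theta$ in the dispersive estimate. The boundary source costs a factor $\theta^{-1/2}$, which exceeds that gain. We remove this cost by choosing the time intervals so that each carries a fraction at most $\theta$ of the squared norm of the source.

The results are the following.
\begin{enumerate}[label=(\alph*)]
\item Strichartz estimates without loss for the clamped Lam\'e system (Theorem~\ref{thm:str}). At the energy level they cover the scalar range of \cite{BSS09}, except for its endpoint.
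\item All the conclusions of \cite[Theorem~8.1]{SH26} for every $\gamma<4$ (Theorem~\ref{thm:main}). In addition, the energy is a strict Lyapunov function, and the exponential attractor has finite dimension in the energy space rather than in $L^2\times H^{-1}$.
\item The same conclusions without (G) when $f$ is analytic in $u$ and the linear damped problem is exponentially stable. This stability is necessary already for $f=0$. Here we follow the strategy of Hale and Raugel \cite{HR03} and of \cite{JL13}; see also \cite{LL24}.
\item Failure of the theorem for $\gamma=4$, through blow-up in finite time (Theorem~\ref{thm:blowup}). The idea of building the solution first and a defocusing potential afterwards is due to Tao \cite{Tao16}, who used it for supercritical wave systems. Our example is energy critical and consists of a moving bubble whose size tends to zero.
\end{enumerate}

By (b) and (d), under the hypotheses of \cite{SH26} the attractor theorem holds if and only if $\gamma<4$. Two questions are not settled here. The force in (d) depends on $x$, as those hypotheses allow, and we do not know what happens for the particular force $|u|^4u$. We also do not know whether analyticity can be dropped in (c).

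Section~\ref{sec:prelim} lists the assumptions and the results of \cite{SH26} that we use. Section~\ref{sec:str} proves the Strichartz estimates. Sections~\ref{sec:wp} and~\ref{sec:dyn} treat well-posedness and long-time dynamics, and Section~\ref{sec:blowup} contains the counterexample.

%=====================================================================
\section{Assumptions and preliminary results}\label{sec:prelim}
%=====================================================================

\subsection{The elastic operator}
We write $\|\cdot\|_q$ for the norm of $L^q$ and $\|\cdot\|=\|\cdot\|_2$. The notation $\lesssim$ means $\le$ up to a constant. We always assume
\begin{enumerate}
\item[(L)] $\varrho,\lambda,\mu\in C^\infty(M)$, and $\varrho$, $\mu$ and $3\lambda+2\mu$ are positive.
\end{enumerate}
By \cite[Lemma~2.8]{SH26}, $A=-\varrho^{-1}\Lam$ is positive and self-adjoint with compact resolvent in $L^2_\varrho$, the space $L^2(M;TM)$ with weight $\varrho$. Moreover $D(A)=H^2\cap H^1_0$ and $D(A^{1/2})=H^1_0$, with equivalent norms. Let $\lambda_1$ be its first eigenvalue. With $c_S^2=\mu/\varrho$ and $c_P^2=(\lambda+2\mu)/\varrho$, its principal symbol is
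\begin{equation}\label{eq:symbol}
c_S^2|\xi|_g^2(I-\Pi)+c_P^2|\xi|_g^2\,\Pi,
\end{equation}
where $\Pi(x,\xi)$ is the $g$-orthogonal projection onto the direction of $\xi$. If $\Delta_H=\dd\delta+\delta\dd$, then by \cite[Propositions~2.3 and~2.4]{SH26} the three expressions
\begin{equation}\label{eq:hodge}
Az-c_S^2\Delta_Hz,\qquad \delta Az-c_P^2\Delta_H\delta z,\qquad \dd Az-c_S^2\Delta_H\dd z
\end{equation}
are of first order in $(z,\delta z,\dd z)$, with smooth coefficients.

The phase space is $\cH=H^1_0\times L^2$, with $\|(u,v)\|_\cH^2=\|A^{1/2}u\|_{L^2_\varrho}^2+\|v\|_{L^2_\varrho}^2$.

\subsection{Assumptions}
Let $\omega\subset M$ be open and nonempty. Apart from the range of $\gamma$, the following conditions are those of \cite{SH26}.
\begin{enumerate}[label=(H\arabic*)]
\item $a\in L^\infty(M)$, $a\ge0$, and $a\ge a_0>0$ a.e. in $\omega$.
\item $h\in L^2(M;TM)$.
\item $f=\nabla_uF$ with $F\in C^2(TM)$, and $\|\partial_uf(x,u)\|\le C_f(1+|u|^\gamma)$ for some $\gamma\ge0$.
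\item For some $\kappa\in[0,\lambda_1)$ and $C_F\ge0$,
\[
F(x,u)\ge-\tfrac\kappa2\varrho|u|^2-C_F,\qquad\langle f(x,u),u\rangle\ge-\kappa\varrho|u|^2-C_F .
\]
\end{enumerate}
The operator $\cA_0(u,v)=(v,-Au-\varrho^{-1}av)$, with domain $D(A)\times H^1_0$, generates a contraction semigroup on $\cH$. We shall assume either the first of the next three conditions, or the other two together.
\begin{enumerate}
\item[(G)] $\partial M\subset\omega$, and there is a smooth function on $M$ which, at each point of $M\setminus\omega$, has nonzero differential and positive definite Hessian for both metrics $c_S^{-2}g$ and $c_P^{-2}g$.
\item[(E)] $\|e^{t\cA_0}\|\le C_0e^{-\alpha t}$ for some $C_0,\alpha>0$ and all $t\ge0$.
\item[(A)] $f$ extends to a smooth map, holomorphic on each fibre, on a neighbourhood of $TM$ in the complexified tangent bundle.
\end{enumerate}
For example, $F=(1+|u|^2)^{(\gamma+2)/2}$ satisfies (H3), (H4) and (A). If $f=0$ and $h=0$, a compact global attractor is invariant under dilations and so equals $\{0\}$, which forces (E).

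\begin{theorem}[{\cite[Theorems~6.1 and~7.2]{SH26}}]\label{thm:SH}
Assume \textup{(G)}. For large $T$ the following hold.
\begin{enumerate}[label=(\roman*)]
\item Let $z\in L^\infty(0,T;H^1_0)$, with $\partial_tz\in L^\infty(0,T;L^2)$, solve $\varrho\partial_t^2z-\Lam z+Vz=0$, where $V(t,x)$ is a bounded measurable field of endomorphisms. If $z=0$ in $(0,T)\times\omega$, then $z=0$.
\item Solutions of $\partial_t^2z+Az=0$ with data in $\cH$ satisfy $\|(z,\partial_tz)(0)\|_\cH^2\le C_T\int_0^T\!\int_\omega|\partial_tz|^2$.
\end{enumerate}
\end{theorem}

In particular \emph{(G) implies (E)}, by the argument of Haraux \cite{Har89}. Indeed, let $(z,\partial_tz)=e^{t\cA_0}y$ and $D=\int_0^T\!\int_Ma|\partial_tz|^2$. On $[0,T]$ this solution differs by $O(D^{1/2})$ in $\cH$ from the undamped one with the same data. Hence (ii) gives $\|y\|_\cH^2\lesssim2D=\|y\|_\cH^2-\|e^{T\cA_0}y\|_\cH^2$, so that $\|e^{T\cA_0}\|<1$.

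%=====================================================================
\section{Strichartz estimates}\label{sec:str}
%=====================================================================

\begin{theorem}\label{thm:str}
Let $\frac72<p\le\infty$ and $\frac1p+\frac3q=\frac12$. Every solution of $\partial_t^2u+Au=G$ with data in $\cH$ and $G\in L^1(0,1;L^2)$ satisfies
\[
\|u\|_{L^p(0,1;L^q(M))}\lesssim\|(u,\partial_tu)(0)\|_\cH+\|G\|_{L^1(0,1;L^2)} .
\]
\end{theorem}

\subsection{Scalar waves with a source on a hyperplane}
In this subsection we work on $\R^3$, with $\frac72<p\le5$ and $\frac1p+\frac3q=\frac12$. Let $c>0$ and the positive definite matrix $(g^{jk})$ be smooth and constant outside a compact set, with $g^{j3}=\delta^{j3}$. The operator $A_c=1-c^2\partial_jg^{jk}\partial_k$ is self-adjoint in $L^2(c^{-2}\dd x)$. We put $\Box=\partial_t^2+A_c$ and call $y$ a free wave if $\Box y=0$. For $s=0,1$ we denote by $\|y\|_{(s)}$ its conserved norm, which is equivalent to that of $(y,\partial_ty)$ in $H^s\times H^{s-1}$. The class $\Psi^m$ consists of the pseudodifferential operators with symbols in $S^m_{1,0}$.

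For real functions $\psi\in C_c^\infty(\R^3\setminus\{0\})$ and $\chi\in C_c^\infty(\R)$ we consider the multipliers
\[
X=\psi\Bigl(\frac DN\Bigr)\chi\Bigl(\frac{D_3}{\theta N}\Bigr),\qquad N\ge1,\quad N^{-1/3}\le\theta\le1 .
\]
Constants may depend on $\psi$ and $\chi$, but not on $N$ or $\theta$. We call $X$ \emph{admissible} if $\chi$ is supported in $(0,\infty)$ or in $(-\infty,0)$, or if $\theta\le2N^{-1/3}$.

\begin{lemma}\label{lem:comm}
For $R\in\Psi^m$ and $s,s'\in\R$, we have $\|[R,X]\|_{H^s\to H^{s'}}\lesssim\theta^{-1}N^{s'-s+m-1}$.
\end{lemma}

\begin{proof}
Write $X=\int k(z)\tau_z\,\dd z$, where $\tau_z$ is the translation by $z$. Then $\|k\|_1\lesssim1$ and $\int|z||k(z)|\,\dd z\lesssim(\theta N)^{-1}$. Since $[\partial_j,R]\in\Psi^m$, we have $\|[R,\tau_z]\|_{H^s\to H^{s-m}}\lesssim|z|$, which settles the case $s'=s-m$. Now let $Y=\tilde\psi(D/N)$, where $\tilde\psi\in C_c^\infty(\R^3\setminus\{0\})$ equals $1$ near $\supp\psi$. Then
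\[
[R,X]=Y[R,X]Y+(1-Y)RX-XR(1-Y).
\]
The first term has the required bound. The other two are $O(N^{-\infty})$ between any two Sobolev spaces, because $1-\tilde\psi$ and $\psi$ have disjoint supports.
\end{proof}

The next estimate is the smooth-coefficient form of the angular gain in \cite{BSS09}.

\begin{lemma}\label{lem:disp}
Let $\sigma=\frac23-\frac4{3p}$. Free waves satisfy $\|Xy\|_{L^p(0,1;L^q)}\lesssim N\theta^\sigma\|y\|_{(0)}$.
\end{lemma}

\begin{proof}
It suffices to work on a short time interval. By the Lax parametrix \cite[Section~4.1]{Sog17}, the kernel of $\cos(t\sqrt{A_c})\,c^2X$ is, up to a bounded function,
\[
\sum_\pm N^3\int e^{iN(\varphi(\pm t,x,\eta)-\tilde x\cdot\eta)}\,b_\pm(t,x,N\eta)\,\psi(\eta)\chi(\eta_3/\theta)\,\dd\eta .
\]
Here $b_\pm$ are symbols of order zero and $\partial_\eta^2\varphi=t\,(c\,\partial_\eta^2|\eta|_g+O(t))$. The matrix $\partial_\eta^2|\eta|_g$ is positive semidefinite of rank two.

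Without the factor $\chi$, stationary phase gives the usual bound $N^3(N|t|)^{-1}$. This bound persists with $\chi$, because $\chi(D_3/\theta N)$ is uniformly bounded on $L^1$. On the other hand, the first two diagonal entries of $\partial_\eta^2|\eta|_g$ cannot vanish together, since its kernel is a line. After a finite partition of unity we may therefore apply van der Corput's lemma in $\eta_1$ or in $\eta_2$. Integrating afterwards over $|\eta_3|\lesssim\theta$, we get the bound $N^3\theta(N|t|)^{-1/2}$.

Take the geometric mean of the two bounds, with weight $\nu=2(p-2)/(p+1)\in(0,1]$ on the second, and interpolate with the $L^2$ bound. Since $1-\frac2q=\frac{2(p+1)}{3p}$, we find
\[
\|X\cos(t\sqrt{A_c})\,c^2X\|_{L^{q'}\to L^q}\lesssim\bigl(N^3\theta^\nu(N|t|)^{\nu/2-1}\bigr)^{1-2/q}=N^2\theta^{2\sigma}|t|^{-2/p}.
\]
If $T(y_0,y_1)=X(\cos(t\sqrt{A_c})y_0+\sin(t\sqrt{A_c})y_1)$ on $L^2(c^{-2}\dd x)^2$, then $TT^*$ is the convolution in time with the operator just estimated. The Hardy--Littlewood--Sobolev inequality concludes the proof.
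\end{proof}

\begin{lemma}\label{lem:trace}
Let $X$ be admissible, let $R,R'\in\Psi^0$, and let $I$ be an interval with $|I|\le\theta$. Free waves satisfy
\[
\bigl\|(RXR'y)|_{x_3=0}\bigr\|_{L^2(I\times\R^2)}\lesssim N^{-1}\theta^{-1/2}\|y\|_{(1)} .
\]
\end{lemma}

\begin{proof}
Let $\|y\|_{(1)}=1$. By Lemma~\ref{lem:comm}, $[R,X]R'y$ is $O(\theta^{-1}N^{-1})$ in $H^1$, so its trace satisfies the estimate. It remains to consider $z=XRR'y$. Since $\Box z=[A_c,X]RR'y+X[A_c,RR']y$, we have
\[
\|z\|\lesssim N^{-1},\qquad\|\partial_tz\|\lesssim1,\qquad\|\Box z\|\lesssim\theta^{-1}.
\]
If $\theta\le2N^{-1/3}$, Bernstein's inequality in $x_3$ bounds the squared norm of the trace by $C|I|\,\theta N\cdot N^{-2}\lesssim\theta^{-1}N^{-2}$.

Suppose next that $\supp\chi\subset[2\varepsilon,\infty)$ with $\varepsilon>0$; the negative case is symmetric. Let $\phi$ be a real Schwartz function with $\phi(0)=1$ and $\supp\hat\phi\subset[-\varepsilon,\varepsilon]$, and put $\zeta=\phi(\theta Nx_3)z$. Multiply the identity
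\[
\operatorname{Im}(c^{-2}\bar z\,\Box z)=\partial_t\operatorname{Im}(c^{-2}\bar z\,\partial_tz)-\partial_j\operatorname{Im}(\bar z\,g^{jk}\partial_kz)
\]
by the bounded function $\int_0^{\theta Nx_3}\phi^2$ and integrate over $I\times\R^3$. As $g^{3k}=\delta^{3k}$, this gives
\[
\theta N\int_I\!\int\operatorname{Im}(\bar\zeta\,\partial_3\zeta)\,\dd x\,\dd t\lesssim N^{-1}+|I|\,\theta^{-1}N^{-1}\lesssim N^{-1}.
\]
The spectrum of $\zeta$ lies in $\{\varepsilon\theta N\le\xi_3\le C\theta N\}$. Plancherel's theorem thus yields $(\theta N)^2\int_I\|\zeta\|^2\lesssim N^{-1}$. Finally $z=\zeta$ on $\{x_3=0\}$, and by Bernstein's inequality the squared norm of this trace is at most $C\theta N\int_I\|\zeta\|^2\lesssim\theta^{-1}N^{-2}$.
\end{proof}

\begin{proposition}\label{prop:layer}
Let $w\in C([0,1];H^1)\cap C^1([0,1];L^2)$ solve
\[
\Box w=G+\sum_{j=1}^3R_j\bigl(b_j\otimes\delta_{x_3=0}\bigr),\qquad R_j\in\Psi^0 .
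\]
Then, uniformly in $N\ge1$,
\[
\|\psi(D/N)w\|_{L^pL^q}\lesssim\|w\|_{L^\infty H^1}+\|\partial_tw\|_{L^\infty L^2}+\|G\|_{L^\infty L^2}+\|b\|_{L^2((0,1)\times\R^2)} .
\]
\end{proposition}

\begin{proof}
Normalize the right-hand side to be $1$. A dyadic decomposition in $\xi_3$ writes $\psi(D/N)$ as a sum of admissible multipliers, at most two for each dyadic $\theta\in[N^{-1/3},1]$, built from three fixed functions $\chi$. Fix one of them, $X$, and a multiplier $\tilde X$ of the same form with $\tilde XX=X$. Divide $[0,1]$ into $O(\theta^{-1})$ intervals $I$ such that
\begin{equation}\label{eq:intervals}
|I|\le\theta\qquad\text{and}\qquad\|b\|^2_{L^2(I\times\R^2)}\le\theta .
\end{equation}
On each $I$ we apply $\tilde X$ to Duhamel's formula for
\[
\Box Xw=XG+[A_c,X]w+S,\qquad S=\sum_jXR_j(b_j\otimes\delta_{x_3=0}).
\]
The data of $Xw$ at the left endpoint of $I$ are $O(N^{-1})$ in $L^2\times H^{-1}$. By Lemma~\ref{lem:comm}, $XG+[A_c,X]w$ is $O(N^{-1})$ in $L^1(I;H^{-1})$. By Lemma~\ref{lem:disp}, these terms contribute $O(\theta^\sigma)$ in $L^p(I;L^q)$.

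For $S$, consider first the free wave $y_S(t)=\int_IA_c^{-1/2}\sin((t-s)\sqrt{A_c})S(s)\,\dd s$. By duality and Lemma~\ref{lem:trace}, with the supremum taken over free waves,
\[
\|y_S\|_{(0)}\lesssim\sup_{\|y\|_{(1)}\le1}\sum_j\Bigl|\int_I\!\int_{\R^2}b_j\,\overline{(R_j^*Xc^{-2}y)|_{x_3=0}}\Bigr|\lesssim N^{-1}\theta^{-1/2}\|b\|_{L^2(I\times\R^2)} .
\]
So $b\mapsto\tilde Xy_S$ has norm $O(\theta^{\sigma-1/2})$ from $L^2(I;L^2)$ to $L^p(I;L^q)$. Since $p>2$, the Christ--Kiselev lemma \cite{CK01} gives the same bound when the integral is restricted to $s<t$. By \eqref{eq:intervals}, $S$ also contributes $O(\theta^\sigma)$.

Summing the $p$-th powers over the intervals, we obtain $\|Xw\|_{L^p(0,1;L^q)}\lesssim\theta^{\sigma-1/p}$. The exponent $\sigma-\frac1p=\frac23-\frac7{3p}$ is positive, so the sum over $\theta$ is bounded.
\end{proof}

\subsection{The Lam\'e system}

\begin{proof}[Proof of Theorem~\ref{thm:str}]
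The case $p=\infty$ is the Sobolev embedding. By Duhamel's formula and density, we may assume that $G=0$ and that $u$ is a finite sum of eigenmodes, hence smooth. Let $E=\|(u,\partial_tu)\|_\cH^2$.

\emph{Step 1 (extension by zero).} By a partition of unity it suffices to estimate $w=\phi u$, where $\phi$ is supported in a small chart in which $g^{j3}=\delta^{j3}$. Near the boundary we use boundary normal coordinates, with $M=\{x_3\ge0\}$. We extend $w$ by zero to $\R^3$. We extend $g$, $c_S$, $c_P$ and the lower-order coefficients of $A$ so that they are constant outside a compact set, keeping $g^{j3}=\delta^{j3}$ and \eqref{eq:symbol}. Since $w$ vanishes on the boundary,
\begin{equation}\label{eq:ext}
\partial_t^2w+Aw=G_0+b\otimes\delta_{x_3=0},\qquad\|G_0(t)\|^2\lesssim E,\qquad|b|\lesssim\bigl|\partial_3w|_{x_3=0+}\bigr| .
\end{equation}
For an interior chart, $b=0$.

After multiplication by the matrix $(g_{jk})$, the principal part of $A$ is $-\partial_jC^{jk}\partial_k$, where $C^{jk}=C^{kj}$ are symmetric matrices and $C^{33}>0$. Take the $g$-inner product of the equation with $\partial_3w$ and integrate by parts over $(0,1)\times\{x_3>0\}$. The time derivative and the tangential derivatives of $w$ vanish on $\{x_3=0\}$, so
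\[
\frac12\int_0^1\!\!\int_{x_3=0}C^{33}\partial_3w\cdot\partial_3w\lesssim E .
\]
Hence $\|b\|^2_{L^2((0,1)\times\R^2)}\lesssim E$.

\emph{Step 2 (pressure and shear).} Let $\Pi_P\in\Psi^0$ have symbol $\Pi(x,\xi)$ for $|\xi|\ge1$, and let $\Pi_S=I-\Pi_P$. By \eqref{eq:symbol}, both $\Pi_PA-A_{c_P}\Pi_P$ and $\Pi_SA-A_{c_S}\Pi_S$ belong to $\Psi^1$. In view of \eqref{eq:ext}, Proposition~\ref{prop:layer} applies to each component of $\Pi_Pw$ and of $\Pi_Sw$. If $(\Delta_N)$ is an inhomogeneous Littlewood--Paley decomposition, we conclude that
\begin{equation}\label{eq:block}
\|\Delta_Nw\|_{L^{p_0}L^{q_0}}\lesssim E^{1/2},\qquad\tfrac72<p_0\le5,\quad\tfrac1{p_0}+\tfrac3{q_0}=\tfrac12 .
\end{equation}
For the lowest block this is just Bernstein's inequality.

\emph{Step 3 (summation).} Write $u=\sum_Ku^K$, where $K$ is dyadic and $u^K$ is the spectral part with $K\le\sqrt A<2K$. Define $w^K$ and $E_K$ accordingly, so that $\sum E_K=E$. Extension by zero is bounded on $H^{1/4}$. Applying this to $\nabla w^K$, we get $\|w^K\|_{H^{5/4}(\R^3)}\lesssim K^{1/4}E_K^{1/2}$, while $\|w^K\|\lesssim K^{-1}E_K^{1/2}$. Therefore
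\[
\|\Delta_Nw^K\|_{L^\infty L^6}\lesssim\min(N/K,K/N)^{1/4}E_K^{1/2}.
\]
Interpolating with \eqref{eq:block} for $u^K$ and some $p_0<p$, we find $\varepsilon>0$ such that $\|\Delta_Nw^K\|_{L^pL^q}\lesssim\min(N/K,K/N)^\varepsilon E_K^{1/2}$. Since $2\le p,q<\infty$, the Littlewood--Paley inequality gives
\[
\|w\|^2_{L^pL^q}\lesssim\sum_N\Bigl(\sum_K\min(N/K,K/N)^\varepsilon E_K^{1/2}\Bigr)^2\lesssim E .\qedhere
\]
\end{proof}

%=====================================================================
\section{Well-posedness}\label{sec:wp}
%=====================================================================

We abbreviate $f(\cdot,u(\cdot))$ to $f(u)$. A \emph{solution} of \eqref{eq:main} on an interval $I$ is a function $U=(u,\partial_tu)\in C(I;\cH)$ such that $f(u)\in L^1_{\rm loc}(I;L^2)$ and
\begin{equation}\label{eq:duhamel}
U(t)=e^{(t-s)\cA_0}U(s)+\int_s^te^{(t-\tau)\cA_0}\bigl(0,\varrho^{-1}(h-f(u(\tau)))\bigr)\dd\tau,\qquad s\le t .
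\end{equation}
For $\gamma\le2$ the condition on $f(u)$ is automatic, and these are the mild solutions of \cite{SH26}. Treating the friction as a source in Theorem~\ref{thm:str}, we see that solutions of $\varrho\partial_t^2u-\Lam u+a\partial_tu=G$ on $I=[s,t]$, with $|I|\le1$, satisfy
\begin{equation}\label{eq:S}
\|U\|_{C(I;\cH)}+\|u\|_{L^4(I;L^{12})}\lesssim\|U(s)\|_\cH+\|G\|_{L^1(I;L^2)} .
\end{equation}
For $\gamma\le4$, (H3) and H\"older's inequality give
\begin{equation}\label{eq:nem}
\|f(u)-f(v)\|\lesssim\bigl(1+\|u\|_{12}^\gamma+\|v\|_{12}^\gamma\bigr)\|u-v\|_r,\qquad r=\frac{12}{6-\gamma}\le6 .
\end{equation}
With $\beta=1-\gamma/4$ we also have
\begin{equation}\label{eq:beta}
\int_I\|u\|_{12}^\gamma\,\dd t\le|I|^\beta\|u\|^\gamma_{L^4(I;L^{12})},\qquad\|z\|_r\le\|z\|^\beta\|z\|_6^{1-\beta}.
\end{equation}
The energy is $\Phi(u,v)=\frac12\|(u,v)\|_\cH^2+\int_M\bigl(F(x,u)-\langle h,u\rangle\bigr)$.

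\begin{proposition}\label{prop:wp}
Assume \textup{(H1)--(H4)}. If $\gamma\le4$, a solution is determined by its initial data. If $\gamma<4$, every $y\in\cH$ is the initial value of a global solution $S_ty$, and
\begin{equation}\label{eq:energy}
\Phi(S_ty)+\int_0^t\!\!\int_Ma|\partial_tu|^2=\Phi(y).
\end{equation}
Moreover, for $y,y'$ in a bounded set $B$ and $t\ge0$,
\begin{equation}\label{eq:bounds}
\|S_ty\|_\cH+\|u\|_{L^4(t,t+1;L^{12})}\le C_B,\qquad\|S_ty-S_ty'\|_\cH\le C_Be^{C_Bt}\|y-y'\|_\cH .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:S}, solutions belong to $L^4_{\rm loc}L^{12}$. The first factor in \eqref{eq:nem} is then locally integrable in time, and Gronwall's lemma gives uniqueness.

Let $\gamma<4$. By \eqref{eq:S}--\eqref{eq:beta}, the right-hand side of \eqref{eq:duhamel} is a contraction on a ball for the norm on the left of \eqref{eq:S}. The radius of the ball and the length of $I$ depend only on a bound for $\|y\|_\cH$. The linear energy identity holds for sources in $L^1L^2$. For a.e. $x$ the function $u(\cdot,x)$ is absolutely continuous, so that $\frac{\dd}{\dd t}\int_MF(x,u)=\int_M\langle f(u),\partial_tu\rangle$ by Fubini's theorem. This proves \eqref{eq:energy}.

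By (H3), $\Phi$ is continuous and bounded on bounded sets. By (H4), its sublevel sets are bounded. So the local construction can be iterated with a fixed step, which gives global existence and the first bound in \eqref{eq:bounds}. The second follows from \eqref{eq:nem} and Gronwall's lemma.
\end{proof}

The set of stationary points is $\cN=\{(e,0):e\in D(A),\ -\Lam e+f(e)=h\}$. Testing this equation with $e$ and using (H4) shows that $\cN$ is bounded in $\cH$.

%=====================================================================
\section{Long-time dynamics}\label{sec:dyn}
%=====================================================================

\begin{theorem}\label{thm:main}
Assume \textup{(L)} and \textup{(H1)--(H4)} with $0\le\gamma<4$. Assume either \textup{(G)}, or both \textup{(E)} and \textup{(A)}. Then $\Phi$ is a strict Lyapunov function for $(\cH,S_t)$, and there is a compact global attractor $\mathfrak A$. Moreover:
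\begin{enumerate}[label=(\roman*)]
\item $\mathfrak A$ is the unstable manifold $\mathbb M^u(\cN)$ of the set of equilibria.
\item The fractal dimension of $\mathfrak A$ in $\cH$ is finite.
\item $\mathfrak A$ is bounded in $(H^2\cap H^1_0)\times H^1_0$, and $\|\partial_t^2u\|_{L^\infty(\R;L^2)}$ is bounded uniformly over the complete trajectories in $\mathfrak A$.
\item There is a compact forward invariant set, of finite fractal dimension in $\cH$, which attracts every bounded set at an exponential rate.
\item Every trajectory converges to $\cN$, and to a single equilibrium if $\cN$ is finite.
\end{enumerate}
\end{theorem}

We keep these hypotheses throughout the section, and recall that (E) holds in both cases. As in \cite{SH26}, the proof goes through a stabilizability estimate in the sense of Chueshov and Lasiecka \cite{CL10}, the regularity of complete trajectories, and a rigidity lemma.

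\begin{lemma}\label{lem:stab}
Let $B\subset\cH$ be bounded, and let $u,u'$ be the solutions with data $y,y'\in B$. Then
\begin{equation}\label{eq:stab}
\|S_ty-S_ty'\|_\cH\le C_0e^{-\alpha t}\|y-y'\|_\cH+C_B\sup_{[0,t]}\|u-u'\|_r,\qquad t\ge0 .
\end{equation}
If $B$ is also forward invariant, there are $T$ and $\Lambda$, with $e^{-\alpha T}\le\frac12$, such that $S_{nT}B$ is covered by $\Lambda^n$ sets of diameter at most $2^{-n}\operatorname{diam}B$ for every $n$.
\end{lemma}

\begin{proof}
By \eqref{eq:bounds}, $\int_0^te^{-\alpha(t-\tau)}(1+\|u\|_{12}^\gamma+\|u'\|_{12}^\gamma)\,\dd\tau\le C_B$. Thus \eqref{eq:stab} follows from \eqref{eq:duhamel}, \eqref{eq:nem} and (E).

Choose $T$ with $C_0e^{-\alpha T}\le\frac14$. The map $y\mapsto u$ is Lipschitz from $B$ to $C([0,T];H^1_0)\cap C^1([0,T];L^2)$, and this space embeds compactly in $C([0,T];L^r)$ because $r<6$. Hence a subset of $B$ of diameter at most $d$ splits into $\Lambda$ parts on each of which the last term of \eqref{eq:stab}, for $t=T$, is at most $d/4$. The number $\Lambda$ depends neither on the subset nor on $d$. The images of these parts under $S_T$ have diameter at most $d/2$, and we iterate.
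\end{proof}

\begin{proposition}\label{prop:reg}
A complete trajectory $U:\R\to\cH$ with $\sup\|U\|_\cH\le R$ satisfies
\[
\sup_{t\in\R}\bigl(\|u(t)\|_{H^2}+\|\partial_tu(t)\|_{H^1}\bigr)+\|\partial_t^2u\|_{L^\infty(\R;L^2)}\le C_R .
\]
In particular, $u$ is bounded on $\R\times M$.
\end{proposition}

\begin{proof}
Let $Z_\eta=\sup_t\|U(t+\eta)-U(t)\|_\cH$. Sending the initial time to $-\infty$ in \eqref{eq:stab} and using \eqref{eq:beta}, we get $Z_\eta\lesssim\eta^\beta Z_\eta^{1-\beta}$. So $U$ is Lipschitz with values in $\cH$, which bounds $\partial_tu$ in $H^1_0$ and $\partial_t^2u$ in $L^2$.

For a.e. $t$ we have $f(u(t))\in L^2$, so the equation gives $u(t)\in D(A)$. By \eqref{eq:nem} and the inequality $\|u\|_{12}\lesssim\|u\|_{H^1}^{3/4}\|u\|_{H^2}^{1/4}$,
\[
\|u(t)\|_{H^2}\lesssim1+\|f(u(t))\|\lesssim1+\|u(t)\|_{H^2}^{\gamma/4}.
\]
As $\gamma<4$, this bounds $\|u(t)\|_{H^2}$ for a.e. $t$. The bounds extend to all $t$ by weak lower semicontinuity.
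\end{proof}

\begin{lemma}\label{lem:analytic}
Assume \textup{(A)}. If $U$ is a bounded complete trajectory, then $t\mapsto u(t)\in H^2$ extends holomorphically to a disc centred at $0$.
\end{lemma}

\begin{proof}
We adapt the splitting argument of \cite{HR03}, with a cut-off in the time frequency. Consider the complex Banach spaces
\begin{align*}
Y_0&=\{v\in L^\infty(\R\times M):\partial_tv\in L^\infty(\R;L^2)\},\\
Y_1&=\{v\in L^\infty(\R;D(A)):\partial_tv\in L^\infty(\R;H^1_0),\ \partial_t^2v\in L^\infty(\R;L^2)\}.
\end{align*}
Let $KG(t)$ be the first component of $\int_0^\infty e^{s\cA_0}(0,\varrho^{-1}G(t-s))\,\dd s$. By (E), translation invariance and the equation, $K$ is bounded from $W^{1,\infty}(\R;L^2)$ to $Y_1$. The translates $u^\tau=u(\cdot+\tau)$ belong to $Y_1$ and satisfy $u^\tau=K(h-f(u^\tau))$. Since $u$ is bounded, (A) shows that $v\mapsto f(v)\in W^{1,\infty}(\R;L^2)$ is holomorphic and Lipschitz on a ball of $Y_0$ with centre $u$ and some radius $2d$.

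Let $J_\varepsilon$ be a mollifier in $t$ at scale $\varepsilon$, whose kernel has a smooth compactly supported Fourier transform. Agmon's inequality $\|v\|_\infty^2\lesssim\|v\|_{H^1}\|v\|_{H^2}$ gives $\|1-J_\varepsilon\|_{Y_1\to Y_0}\lesssim\varepsilon^{1/2}$. It also shows that $\tau\mapsto u^\tau\in Y_0$ is continuous. The function $\tau\mapsto J_\varepsilon u^\tau\in Y_0$ is entire.

Fix $\varepsilon$ small. For complex $\tau$ near $0$, the map
\[
v\mapsto(1-J_\varepsilon)K\bigl(h-f(J_\varepsilon u^\tau+v)\bigr)
\]
is a contraction of the ball of radius $d$ about $(1-J_\varepsilon)u$ in $Y_0$. Its fixed point $v_\tau$ is holomorphic in $\tau$. By uniqueness, $v_\tau=(1-J_\varepsilon)u^\tau$ for small real $\tau$. Hence $K(h-f(J_\varepsilon u^\tau+v_\tau))$ is a holomorphic extension of $u^\tau$ with values in $Y_1$, and we evaluate it at $t=0$.
\end{proof}

\begin{lemma}\label{lem:rigid}
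If $\Phi(S_ty)=\Phi(y)$ for all $t\ge0$, then $y\in\cN$.
\end{lemma}

\begin{proof}
By \eqref{eq:energy}, $a\partial_tu=0$ for $t\ge0$, and in particular $\partial_tu=0$ in $\omega$. So $\tilde u(t)=u(-t)$ solves \eqref{eq:main} for $t\le0$. Continued forward in time, it becomes a bounded complete trajectory. By Proposition~\ref{prop:reg}, $u$ is bounded on $[0,\infty)\times M$.

\emph{Case \textup{(G)}.} For $\eta>0$, the difference $z=u(\cdot+\eta)-u$ vanishes in $\omega$ and solves $\varrho\partial_t^2z-\Lam z+Vz=0$ with the bounded potential $V=\int_0^1\partial_uf(x,u+sz)\,\dd s$. Theorem~\ref{thm:SH}(i) gives $S_\eta y=y$.

\emph{Case \textup{(A)}.} By Lemma~\ref{lem:analytic}, the equation and the relations $a\tilde u'=0$ and $\tilde u'|_\omega=0$ hold for complex times near $0$. Thus $z(s)=\tilde u'(is)$ vanishes in $\omega$ and solves, for small real $s$,
\[
\partial_s^2z-Az=Vz,\qquad V=\varrho^{-1}\partial_uf(x,\tilde u(is)).
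\]
Here $z$ is smooth in $s$ with values in $H^2$, and $V$ is smooth in $s$ with values in $W^{1,6}$. By elliptic regularity, $z$ is smooth in $s$ with values in $H^3$. By \eqref{eq:hodge}, the components of $Z=(z,\delta z,\dd z)$ in a chart satisfy
\[
\bigl|(\partial_s^2+c_j^2\Delta_g)Z_j\bigr|\le C|\nabla Z|+b|Z|,\qquad c_j\in\{c_S,c_P\},\quad b\in L^\infty_sL^6_x .
\]
We now use the classical elliptic Carleman estimate \cite[Sections~28.2--28.3]{Hor85}. If $\dd\psi\ne0$ at a point and $\phi=e^{L\psi}$ with $L$ large, then, for both speeds, large $\tau$ and $v$ supported near that point,
\[
\tau^3\|e^{\tau\phi}v\|^2+\tau\|e^{\tau\phi}\nabla_{s,x}v\|^2\lesssim\|e^{\tau\phi}(\partial_s^2+c_j^2\Delta_g)v\|^2 .
\]
The embedding $H^1\subset L^3$ in $x$ gives $\|be^{\tau\phi}v\|\lesssim\tau\|e^{\tau\phi}v\|+\|e^{\tau\phi}\nabla v\|$. All lower-order terms are therefore absorbed after summation over $j$, and $Z$ has the unique continuation property across every smooth hypersurface. Since $M$ is connected, $z=0$. Hence $\tilde u$ is constant near $t=0$, and $y\in\cN$.
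\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The system is gradient by Lemma~\ref{lem:rigid}, and asymptotically smooth by the covering property of Lemma~\ref{lem:stab}. The function $\Phi$ is bounded on bounded sets, and its sublevel sets and $\cN$ are bounded. Under exactly these conditions, \cite[Corollary~7.5.7]{CL10} provides a compact global attractor equal to $\mathbb M^u(\cN)$. Lemma~\ref{lem:stab} with $B=\mathfrak A$ gives (ii), and Proposition~\ref{prop:reg} gives (iii). The limit set of a trajectory is compact, connected and invariant, and $\Phi$ is constant on it. This proves (v).

For (iv) we adapt the construction of \cite{EMZ00}, choosing nets whose orbits are H\"older continuous in $\cH$. Let $B$ be a sublevel set of $\Phi$ containing a neighbourhood of $\mathfrak A$, so that $B$ is absorbing. Let $B'$ be a sublevel set containing the closed convex hull of $B$, and take $T,\Lambda$ from Lemma~\ref{lem:stab} for $B'$. By \eqref{eq:stab} and \eqref{eq:beta},
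\begin{equation}\label{eq:holder}
\|S_{t+\tau}y-S_ty\|_\cH\lesssim e^{-\alpha t}\|S_\tau y-y\|_\cH+\tau^\beta,\qquad y\in B',\quad0\le\tau\le1 .
\end{equation}
For $y\in S_{kT}B$ put $\eta=2^{-k/\beta}$ and $\bar y=\eta^{-1}\int_0^\eta S_\tau y\,\dd\tau\in B'$. Then $\|\bar y-y\|_\cH\lesssim2^{-k}$ by \eqref{eq:holder}. Integrating the equation over $[0,\eta]$ shows that $\bar y\in D(\cA_0)$ and $\|\cA_0\bar y\|_\cH\lesssim\eta^{-1}$. Hence \eqref{eq:duhamel} and \eqref{eq:beta} give $\|S_\tau\bar y-\bar y\|_\cH\lesssim\tau/\eta+\tau^\beta$. By \eqref{eq:holder}, the whole orbit of $\bar y$ is $\beta$-H\"older with constant $C2^{k/\beta}$.

Choose a set $E_k$ of at most $\Lambda^k$ such points $\bar y$ whose $C2^{-k}$-neighbourhood contains $S_{kT}B$. The set
\[
\mathfrak E=\overline{\textstyle\bigcup_{k\ge0}\bigcup_{t\ge0}S_tE_k}
\]
is forward invariant and attracts $B$ exponentially. We cover it at scale $2^{-n}$. If $t\ge nT$, then $S_tE_k\subset S_{nT}B'$. If $t\le nT$ and $k\ge Ln$, with $L$ a large constant, then $S_tE_k$ lies within $C2^{-n}$ of $S_{nT}B'$ by \eqref{eq:bounds}. The remaining points lie on at most $e^{Cn}$ H\"older arcs, each of which is covered by $e^{Cn}$ balls of radius $2^{-n}$. Altogether $e^{Cn}$ balls of radius $C2^{-n}$ cover $\mathfrak E$. So $\mathfrak E$ is compact and has finite fractal dimension.
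\end{proof}

%=====================================================================
\section{Blow-up at the quintic exponent}\label{sec:blowup}
%=====================================================================

\begin{theorem}\label{thm:blowup}
Let $M=\{|x|\le2\}\subset\R^3$, $\varrho=\mu=1$, $\lambda=0$, $h=0$, $\omega=\{|x|>1\}$ and $a=\mathbf 1_\omega$. There exist $F\in C^\infty(M\times\R^3)$ with
\[
F\ge0,\qquad f(x,u)\cdot u\ge0,\qquad\|\partial_uf(x,u)\|\le C|u|^4,
\]
a time $t_1<0$, and a smooth solution $u$ of \eqref{eq:main} on $[t_1,0)$, supported in $\{|x|\le\frac12\}$, such that
\begin{equation}\label{eq:conc}
\liminf_{t\uparrow0}\int_{|x|\le|t|}|u(t,x)|^6\,\dd x>0 .
\end{equation}
\end{theorem}

Here (L) and (H1)--(H4) hold with $\gamma=4$, and (G) holds with the function $|x-x_0|^2$, $x_0\notin M$. By \eqref{eq:conc}, $u(t)$ has no limit in $H^1_0$ as $t\uparrow0$. By the uniqueness in Proposition~\ref{prop:wp}, the data at time $t_1$ have no global solution. So Theorem~\ref{thm:main} is false for $\gamma=4$, and a fortiori for larger $\gamma$.

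The solution is a sum of three waves. The first is generated by a source which moves with speed $\frac12$ and shrinks to a point. The second is a rapidly oscillating torsional wave, which allows this source to be produced, up to a small error, by a defocusing potential. The third is a small wave which makes the total work of the error vanish at every point $x$. The error can then be absorbed into the potential.

In this section the notation is independent of the previous ones. We put $\PP=\partial_t^2-\Delta-\nabla\dv$, so that the speeds are $1$ and $\sqrt2$, and
\[
E(u)=\tfrac12\int\bigl(|\partial_tu|^2+|\nabla u|^2+(\dv u)^2\bigr)\dd x .
\]
We write $x=(x_1,x')$ and use the cylindrical frame $e_1,e_r,e_\theta$ about the $x_1$-axis. All fields are axisymmetric, and those with $u_\theta=0$ are called \emph{meridional}. The operator $\PP$ preserves meridional fields, and
\begin{equation}\label{eq:tors}
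\PP(we_\theta)=\bigl(\partial_t^2w-\Delta w+|x'|^{-2}w\bigr)e_\theta .
\end{equation}
We fix a smooth nondecreasing function $\vartheta$ with $\vartheta=0$ on $(-\infty,1]$ and $\vartheta=1$ on $[2,\infty)$.

\subsection{Retarded potentials}
For $x_1<0$ we introduce the scale and the moving coordinates
\begin{equation}\label{eq:y}
\ell=x_1^2,\qquad y=\ell^{-1}\bigl(x-\tfrac t2e_1\bigr),\qquad r=|y'| .
\end{equation}
For a compact set $Q\subset\R^3$ and $t_0<0$, let $\cT_Q=\{t_0\le t<0,\ t_0<x_1<0,\ y\in Q\}$. If $|t_0|$ is small, then $x=\frac t2e_1+O(t^2)$ on $\cT_Q$. By the formula of Stokes \cite[Section~4.2]{AR02}, the solution of $\PP u=G$ in $\R^3$ which vanishes in the past has the form
\begin{equation}\label{eq:stokes}
\cK G(t,x)=\int_{[2^{-1/2},1]}\int_{\R^3}\Theta\Bigl(s,\frac z{|z|}\Bigr)G(t-s|z|,x-z)\,\frac{\dd z}{|z|}\,\dd\mathfrak m(s).
\end{equation}
Here $\mathfrak m$ is a finite measure, and the matrix $\Theta$ is a quadratic polynomial in its second argument with bounded coefficients.

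\begin{lemma}\label{lem:ret}
For each $Q$ there is $C_Q$ such that the following holds when $|t_0|$ is small. Let $G$ be smooth for $t<0$ and supported in $\cT_Q$, and put $d=|x-\frac t2e_1|$.
\begin{enumerate}[label=(\roman*)]
\item If $|G|\le|t|^{-j}$ with $j\ge0$, then $|\cK G|\le C_Q|t|^{4-j}$ on $\cT_Q$.
\item If $|G|\le|t|^{-5}$, then $\ell^{1/2}|\cK G|\le C_Q(|y_1|^{-1}+|t_0|)$ for $t<0$ and $t_0<x_1<0$.
\item If in addition $|(\partial_t+\frac12\partial_1)G|\le t^{-6}$, then $|\nabla_{t,x}\cK G|\le C_Q(|t|d^{-2}+d^{-1})$ for $d\ge C_Qt^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $z$ contributes to \eqref{eq:stokes} and $t'=t-s|z|$, then
\[
z-\tfrac s2|z|e_1=x-\tfrac t2e_1+O(t'^2),\qquad t'^2\le2t^2+2|t_0||z| .
\]
The left-hand side is a bi-Lipschitz function of $z$. Hence $|z|\lesssim d+t^2$. Since $|t'|\ge|t|$, this proves (i), with a constant independent of $j$.

If $d\ge C_Qt^2$, then $|z|$ is comparable to $d$, $|t'|$ is comparable to $|t|+d$, and $z$ lies in a set of volume $O((|t|+d)^6)$. In case (ii) this gives $|\cK G|\lesssim(|t|+d)/d$, and the argument for (i) gives the same bound when $d\le C_Qt^2$. Since $|t|\le2(|x_1|+d)$ and $d\ge|y_1|x_1^2$, we obtain (ii).

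For (iii), let $\mathcal D=\partial_t+\frac12\partial_1$ and $\hat z=z/|z|$. Then
\[
\nabla_z\bigl[G(t-s|z|,x-z)\bigr]=-\bigl(I-\tfrac s2\hat z\otimes e_1\bigr)\nabla G-s\hat z\,\mathcal DG,
\]
and the matrix is uniformly invertible. We solve for $\nabla G$ and for $\partial_tG=\mathcal DG-\frac12\partial_1G$, and integrate by parts in $z$. The integrand of $\nabla_{t,x}\cK G$ becomes $O(|G||z|^{-2}+|\mathcal DG||z|^{-1})$, and the volume bound gives (iii).
\end{proof}

\subsection{A travelling profile}
At unit scale we take $y=x-\frac t2e_1$. On functions of $y$, the symbol of $\PP$ is $D_S(I-\Pi)+D_P\Pi$, where $D_S=|\xi|^2-\frac14\xi_1^2$ and $D_P=2|\xi|^2-\frac14\xi_1^2$. Put
\[
R_S=(y_1^2+\tfrac34r^2)^{1/2},\qquad R_P=(y_1^2+\tfrac78r^2)^{1/2}.
\]
Then $1/D_S$ and $2/D_P$ are the Fourier transforms of $1/(4\pi R_S)$ and $1/(4\pi R_P)$, and
\[
\xi_1^2|\xi|^{-2}(D_P^{-1}-D_S^{-1})=4(2D_P^{-1}-D_S^{-1}).
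\]
It follows that the decaying solution of $\PP U=\Sigma(y)e_1$ is $U=\Gamma*\Sigma$, where $\Gamma=(\Gamma_1,\Gamma')$ is given by
\begin{equation}\label{eq:Gamma}
\Gamma_1=\frac1\pi\Bigl(\frac1{R_P}-\frac3{4R_S}\Bigr),\quad\Gamma'=\frac{y_1y'}{8\pi R_SR_P(R_S+R_P)},\quad\dv_{y'}\Gamma'=\frac1\pi\partial_1\Bigl(\frac3{4R_S}-\frac7{8R_P}\Bigr).
\end{equation}
Let $b(s)=e^{-1/(1-4s^2)}$ for $|s|<\frac12$, and $b=0$ elsewhere. For parameters $c_0,R,r_0$ we set
\begin{gather*}
\Sigma_0(y)=b(y_1)b(r)\vartheta(r/2r_0),\qquad q(s)=\vartheta(s/c_0),\\
\chi(y)=\vartheta(R+2-|y_1|)\,\vartheta(5-r),\qquad Q=\{|y_1|\le R+1,\ r\le4\}.
\end{gather*}

\begin{lemma}\label{lem:profile}
There is $c_0>0$ such that, if $R\ge12$ is large, then $r_0>0$ is small, and then $\eta>0$ is small, the equation
\[
U=\Gamma*\Sigma,\qquad\Sigma=\Sigma_0-\eta\chi\,q(U_1),
\]
has a smooth meridional solution with the following properties. The component $U_1$ is even and $U_r$ is odd in $y_1$, and the smooth quotients below satisfy
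\begin{equation}\label{eq:signs}
\partial_1U_1/y_1<0<U_r/(ry_1)\qquad\text{on }Q .
\end{equation}
Moreover $U_1>3c_0$ on $Q\cap\{|y_1|\le12\}$, and $|U|<c_0$ for $|y_1|\ge R$.
\end{lemma}

\begin{proof}
Consider first $U^*=\Gamma*(b(y_1)b(r))$. Since $(R_S/R_P)^3\ge(6/7)^{3/2}>3/4$, we have $\Gamma_1>0$, and $-\partial_1\Gamma_1$ has the sign of $y_1$. The component $\Gamma_2$ is odd in $y_1$ and in $y_2$, and has the sign of $y_1y_2$. For an odd kernel $K$ which is positive on $(0,\infty)$,
\[
\frac{(b*K)(s)}s=\int_0^\infty\frac{b(s-z)-b(s+z)}s\,K(z)\,\dd z>0,
\]
also in the limit $s=0$. We use this in the variable $y_1$, and the same formula in $y_2$ with the profile $b(|y'|)$. It shows that $U^*$ satisfies \eqref{eq:signs} everywhere. Let $4c_0$ be the minimum of $U_1^*$ on $\{|y_1|\le12,\ r\le4\}$. For large $R$ we have $|\Gamma*\Sigma_0|<c_0/2$ on $\{|y_1|\ge R\}$, whatever $r_0$ is.

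As $r_0\to0$, the function $\Sigma_0$ and its $y_1$-derivatives converge in $L^2$. By \eqref{eq:Gamma} and the local square integrability of $1/|y|$, the first component and the transverse divergence of $\Gamma*\Sigma_0$ converge uniformly on $Q$, together with their $y_1$-derivatives. For an axisymmetric field, $2U_r/r$ is the mean of the transverse divergence over the disc of radius $r$. So $\Gamma*\Sigma_0$ has all the stated properties when $r_0$ is small.

Finally, for small $\eta$ the equation is solved by contraction in $C(Q)$, within the given symmetry class. Convolution with $\Gamma$ gains a derivative, so $U$ is smooth. As $\eta\to0$, $U\to\Gamma*\Sigma_0$ uniformly on $\R^3$ and in $C^2(Q)$, which preserves the strict inequalities.
\end{proof}

\subsection{A shrinking profile}
We return to the coordinates \eqref{eq:y}, with $\cT=\cT_Q$. The notation $v=\cO(|t|^j)$ means that $|\partial_{t,x}^\alpha v|\le C_\alpha|t|^{j-2|\alpha|}$ on $\cT$ for every $\alpha$. Let $u^0$ be the solution, vanishing for $t\le t_0$, of
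\[
\PP u^0=Ge_1,\qquad G=\vartheta(t_0/t)\,\ell^{-5/2}\bigl(\Sigma_0(y)-\eta\chi(y)q(\ell^{1/2}u_1^0)\bigr)\ \text{ on }\cT,\qquad G=0\ \text{ elsewhere}.
\]
On compact subintervals of $t<0$ the nonlinearity is smooth and bounded with all its derivatives. So $u^0$ exists and is smooth for $t<0$. It is meridional by uniqueness, and it is supported in $\{|x|\le\frac12\}$ if $|t_0|$ is small.

\begin{lemma}\label{lem:shrink}
The parameters $R,r_0,\eta,t_0$ can be chosen, in this order, so that:
\begin{enumerate}[label=(\roman*)]
\item $\ell^{1/2}|u^0|\le c_0/2$ whenever $t_0<x_1<0$ and $|y_1|\ge R$;
\item $u^0=\ell^{-1/2}\bigl(U(y)+\cO(|t|)\bigr)$;
\item $E(u^0(t))$ has a finite limit as $t\uparrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The support of $\Sigma_0$ lies in the unit ball. By Lemma~\ref{lem:ret}(ii), the quantity is at most $(C+\eta C_R)(R^{-1}+|t_0|)$, where $C$ is an absolute constant.

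(ii) The value of \eqref{eq:stokes} at a point of $\cT$ involves only sources within distance $O(t^2)$. There, $\ell$ differs from its value at that point by $\cO(|t|^3)$. For constant $\ell$, the retarded potential of $\ell^{-5/2}\Sigma(y)e_1$ is a decaying travelling solution, so it equals $\ell^{-1/2}U(y)$. Hence $v=u^0-\ell^{-1/2}U(y)$ satisfies, on $\cT$,
\[
v=-\eta\,\cK\Bigl(\vartheta(t_0/t)\,\ell^{-5/2}\chi\bigl[q(U_1+\ell^{1/2}v_1)-q(U_1)\bigr]e_1\Bigr)+\cO(1).
\]
We apply $\partial^\alpha$, which commutes with $\cK$, and argue by induction on $|\alpha|$. The differentiated source is bounded by $Ct^{-4}|\partial^\alpha v|+C_\alpha|t|^{-4-2|\alpha|}$, with $C$ independent of $\alpha$. For $t'<0$, let $m_\alpha$ be the supremum of $|t|^{2|\alpha|}|\partial^\alpha v|$ over $\cT\cap\{t\le t'\}$, which is finite. Lemma~\ref{lem:ret}(i) gives $m_\alpha\le C_R\eta\,m_\alpha+C_\alpha'$, uniformly in $t'$. For small $\eta$ we conclude that $v=\cO(1)$.

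(iii) By (ii), $G=\ell^{-5/2}\Sigma(y)+\cO(t^{-4})$, and so $|(\partial_t+\frac12\partial_1)G|\lesssim t^{-6}$. Let $K$ be large and $\varepsilon$ small. By Lemma~\ref{lem:ret}(iii), the energy in $\{Kt^2\le d\le\varepsilon\}$ is $O(K^{-1}+\varepsilon)$, uniformly in $t$. Freezing $\ell$ as in (ii), we see that the energy in $\{d\le Kt^2\}$ tends to that of the travelling profile in a fixed ball. In $\{d\ge\varepsilon\}$ the field depends only on sources at times bounded away from $0$, so it is smooth up to $t=0$ and its energy converges. Letting $K\to\infty$ and $\varepsilon\to0$ proves (iii).
\end{proof}

\subsection{A defocusing potential}
The above parameters are now fixed, and we work again at unit scale. For a large constant $L$ let
\[
B(y)=LB_1(y_1)B_2(r),\qquad B_1=e^{-4/(1-y_1^2)},\qquad B_2=e^{-1/((r-r_0)(1-r))},
\]
on $\{|y_1|<1,\ r_0<r<1\}$, and $B=0$ elsewhere. This open set contains $\supp\Sigma_0$. Define $V_1$ and $V_2$ by
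\[
V_1(y_1^2)=\tfrac34B_1''/B_1,\qquad V_2(r)=(B_2''+B_2'/r)/B_2-r^{-2}.
\]
A computation gives
\[
V_1'(z)=12(1+12z+3z^2)(1-z)^{-5}>0\qquad\text{for }-\tfrac1{20}\le z<1 .
\]
We modify $V_1$ on $z<-\frac1{20}$ so that it is smooth and constant for $z\le-1$. For a large parameter $k$ we truncate the singularities by setting
\[
V_{1,k}=\vartheta\bigl(k^{1/10}(1-z)\bigr)V_1,\qquad V_{2,k}=\vartheta\bigl(k^{1/10}(r-r_0)(1-r)\bigr)V_2,
\]
extended by zero. Then $V_{1,k}$, $V_{1,k}'$ and $V_{2,k}$ are $O(k^{1/2})$.

Since $U_1$ is even, it is a smooth function of $(y_1^2,r)$. By \eqref{eq:signs}, its derivative in $y_1^2$ is negative. Hence there is a smooth function $Z(r,s)$ on $[0,4]\times\R$ with
\[
Z(r,U_1(y))=y_1^2\ \text{ on }Q,\qquad\partial_sZ<0,\qquad Z\to-\infty\ \text{ as }s\to\infty .
\]
Fix $\chi_0\in C_c^\infty((r_0/2,2))$ with $\chi_0\ge0$ and $\chi_0=1$ on $[r_0,1]$. We define
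\begin{align*}
q_1(r,s)&=\vartheta(2+20Z)\bigl(-\tfrac14B^2V_1'(Z)\,\partial_sZ-\Sigma_0\bigr),\\
m(r,s)&=\chi_0(r)\,\vartheta(4-Z)\bigl(\tfrac34k^2+V_{1,k}(Z)+V_{2,k}(r)\bigr),\\
W_0(y',u)&=\int_0^{u_1}\bigl(\eta\,\vartheta(5-r)q(s)+q_1(r,s)\bigr)\dd s+\tfrac12m(r,u_1)u_\theta^2 .
\end{align*}
In $q_1$, the explicit formulas for $B$ and $\Sigma_0$ are evaluated with $Z(r,s)$ in place of $y_1^2$, and $q_1=0$ for $Z\ge1$. We fix $L$ so large that $q_1\ge0$.

The function $W_0$ is smooth and vanishes for $u_1\le c_0$. Its Hessian in $u$ is bounded by $C_k(1+|u|^2)$. The factor $\vartheta(4-Z)$ is nondecreasing in $s$, and $s$ is bounded where $V_{1,k}'(Z)\ne0$. So $m+\frac12s\,\partial_sm\ge0$ for large $k$, and consequently
\begin{equation}\label{eq:margin}
u\cdot\nabla_uW_0\ge0\ \text{ everywhere},\qquad u\cdot\nabla_uW_0\ge2\eta c_0\ \text{ if }r\le3,\ u_1\ge2c_0 .
\end{equation}

\begin{lemma}\label{lem:wkb}
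Let $y=x-\frac t2e_1$ and $\varphi=k(t-\frac12x_1)$. There are smooth meridional fields $b_0,b_1$, independent of $k$ and supported in $\supp B$, such that
\[
\cU(y,\varphi)=U+B\cos\varphi\;e_\theta+k^{-2}b_0\cos2\varphi+k^{-3}b_1\sin2\varphi
\]
satisfies $\PP\cU+\nabla_uW_0(y',\cU)=\mathcal R(y,\varphi)$. The remainder $\mathcal R$ vanishes for $y\notin\supp B$ and is $O(k^{-2})$ with all its derivatives in $(y,\varphi)$.
\end{lemma}

\begin{proof}
In \eqref{eq:tors} the terms in $\sin\varphi$ cancel, because $\partial_tB\,\partial_t\varphi=\partial_1B\,\partial_1\varphi$. Hence
\[
\PP(B\cos\varphi\;e_\theta)=-\bigl(\tfrac34k^2+V_1(y_1^2)+V_2(r)\bigr)B\cos\varphi\;e_\theta .
\]
The function $B$ vanishes to infinite order where $V_1$ and $V_2$ have their poles. So the truncation produces errors $O(k^{-\infty})$, and replacing $\cU_1$ by $U_1$ in $\nabla_uW_0$ produces errors $O(k^{-2})$. Here we use that $\chi_0(r)\vartheta(4-Z)=1$ near the values taken on $\supp B$. Up to these errors, the $e_\theta$-component of $\nabla_uW_0$ cancels the expression above. The $e_1$-component is, up to the same errors,
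\[
\eta\chi\,q(U_1)-\Sigma_0+\tfrac14B^2V_1'\,\partial_sZ\,(2\cos^2\varphi-1)=-\Sigma+\tfrac14B^2V_1'\,\partial_sZ\cos2\varphi .
\]
We have used $\vartheta(5-r)q(U_1)=\chi\,q(U_1)$, which follows from Lemma~\ref{lem:profile}. The term $-\Sigma$ cancels $\PP U$.

With $M_0=\operatorname{diag}(2,3,3)$ and a first-order operator $\mathcal L$ which preserves meridional fields,
\[
\PP\bigl(k^{-2}b_0\cos2\varphi+k^{-3}b_1\sin2\varphi\bigr)=-M_0b_0\cos2\varphi+k^{-1}(\mathcal Lb_0-M_0b_1)\sin2\varphi+O(k^{-2}).
\]
We take $b_0=\frac18B^2V_1'(y_1^2)\,\partial_sZ(r,U_1)\,e_1$ and $b_1=M_0^{-1}\mathcal Lb_0$.
\end{proof}

\subsection{The singular solution}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
We choose $k$ large and then $x_*<0$ close to $0$, and we work in the region $x_*<x_1<0$. Constants in $O(\cdot)$ and $\lesssim$ are independent of $k$. Those in $\cO(|t|)$ may depend on $k$, and these terms are made as small as needed by the choice of $x_*$.

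\emph{Step 1 (an approximate solution).} In the coordinates \eqref{eq:y}, put
\[
\varphi=-k\Bigl(2y_1+\frac3{2x_1}\Bigr),\qquad u^a=u^0+\ell^{-1/2}(\cU-U)(y,\varphi),\qquad F_0(x,u)=\ell^{-3}W_0(y',\ell^{1/2}u).
\]
On functions of $(y,\varphi)$, the operators $\ell\partial_t$ and $\ell\nabla_x$ act as $\partial_t$ and $\nabla_x$ do at unit scale, up to terms containing the factor $\ell'=2x_1$. By Lemmas~\ref{lem:shrink} and~\ref{lem:wkb}, the error $\cE^a=\PP u^a+\nabla_uF_0(x,u^a)$ satisfies
\begin{equation}\label{eq:err}
\cE^a=\ell^{-5/2}\bigl(\mathcal R+\cO(|t|)\bigr),\qquad\cE^a\cdot\partial_tu^a=\ell^{-4}\bigl(\mathcal W(y,\varphi)+\cO(|t|)\bigr).
\end{equation}
Here $\mathcal W=\mathcal R\cdot(k\partial_\varphi-\frac12\partial_{y_1})\cU$ is $O(k^{-1})$ with all its derivatives. Outside $\{|y_1|\le2,\ r_0\le r\le1\}$ we have $u^a=u^0$ and $\nabla_uF_0(x,u^0)=-Ge_1$, by Lemma~\ref{lem:shrink}(i) and (ii). So $\cE^a$ is supported in that set.

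\emph{Step 2 (the work of the error).} Define $D$ and $I$ by
\[
\int\cE^a\cdot\partial_tu^a\,\dd t=\ell^{-3}D(x_1,r),\qquad I(\xi)=\frac1{2\pi}\int_{x_*<x_1<\xi}\ell^{-3}D\,\dd x,
\]
so that $\ell I'=\int Dr\,\dd r$. Up to a term which is negligible with its derivatives, $D=2\int\mathcal W(y,\varphi)\,\dd y_1$. At fixed $y$ we have $\ell\partial_{x_1}\varphi=\frac32k$, while $\partial_{y_1}\varphi=-2k$. An integration by parts shows that applying $\ell\partial_{x_1}$ to the last integral replaces $\mathcal W$ by $\frac34\partial_{y_1}\mathcal W$. Hence $D$ and its derivatives of order at most two with respect to $\ell\partial_{x_1}$ and $\partial_r$ are $O(k^{-1})$.

We claim that $I=O(k^{-1})$ on the whole interval $(x_*,0)$. For $t$ near $0$, let $H(t)=E(u^a)+\int_{t_0<x_1<0}F_0(x,u^a)\,\dd x$, so that $H'=\int\cE^a\cdot\partial_tu^a\,\dd x$. Within $\supp\cE^a$, the regions $\{x_1<\xi\}$ and $\{t<2\xi\}$ differ by a set of volume $O(\ell(\xi)^4)$. By \eqref{eq:err},
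\[
2\pi I(\xi)=H(2\xi)-H(2x_*)+O(k^{-1}).
\]
The difference $H(t)-E(u^0(t))$ is the integral of a scale-invariant density over $\{y\in Q\}$. As $t\uparrow0$, it differs by $o(1)$ from a value of the unit-scale quantity $E(\cU)-E(U)+\int W_0(y',\cU)\,\dd y$. This quantity is periodic in time with period $O(k^{-1})$, and its derivative is $\int\mathcal W\,\dd y=O(k^{-1})$. So its oscillation is $O(k^{-2})$. Since $E(u^0(t))$ converges, the claim follows for $x_*$ close to $0$.

\emph{Step 3 (cancelling the work at every point).} Let $p\in C_c^\infty((-1,1))$ be even, with $\int p'^2=1$. With $s_+=6$ and $s_-=8$, we set
\[
u=u^a+we_\theta,\qquad w=\ell^{-1/2}\sum_\pm m_\pm(x_1,r)\,p(y_1\pm r-s_\pm),
\]
where the amplitudes $m_\pm$ will vanish for $r\notin\supp\chi_0$. The two terms have disjoint supports, contained in $\{3\le y_1\le11\}$. There $u^a$ is meridional, $\cE^a=0$, and $F_0$ does not depend on $u_\theta$. Therefore
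\[
\cE:=\PP u+\nabla_uF_0(x,u)=\cE^a+\PP(we_\theta),
\]
and \eqref{eq:tors} gives
\[
\int\cE\cdot\partial_tu\,\dd t=\ell^{-3}D+\dv J,\qquad J=-\int\partial_tw\,\nabla w\,\dd t=\ell^{-2}\sum_\pm m_\pm^2\bigl((1-s_\pm\ell')e_1\pm e_r\bigr).
\]
On the other hand, for functions $a_1,a_2$ of $(x_1,r)$,
\[
\dv\Bigl(\ell^{-2}\bigl(a_1e_1+(\ell'ra_1+a_2)e_r\bigr)\Bigr)=\ell^{-3}\bigl(\ell\partial_{x_1}a_1+r^{-1}\partial_r(ra_2)\bigr).
\]
Fix $\chi_1\in C_c^\infty((r_0,1))$ with $\int\chi_1r\,\dd r=1$. The last expression equals $-\ell^{-3}D$ if
\[
a_1=k^{-1/2}\chi_0^2-I\chi_1,\qquad a_2=\frac1r\int_0^r(\ell I'\chi_1-D)\,\tilde r\,\dd\tilde r .
\]
By Step~2, $I\chi_1$ and $a_2$ are $O(k^{-1})$, together with two derivatives. They are supported in $[r_0,1]$, where $\chi_0=1$. So the linear system
\[
\sum_\pm(1-s_\pm\ell')m_\pm^2=a_1,\qquad m_+^2-m_-^2=\ell'ra_1+a_2
\]
has a solution of the form $m_\pm^2=\frac12k^{-1/2}\chi_0^2\,(1+O(k^{-1/2}))$, with a smooth last factor. Thus $m_\pm$ are smooth, and they are $O(k^{-1/4})$ together with two derivatives with respect to $\ell\partial_{x_1}$ and $\partial_r$. With this choice,
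\begin{equation}\label{eq:balance}
\int\cE\cdot\partial_tu\,\dd t=0\quad\text{for every }x,\qquad\ell^{5/2}|\cE|\bigl(1+\ell^{3/2}|\partial_tu|\bigr)\lesssim k^{-1/4}.
\end{equation}
Indeed, the two factors in the inequality are $O(k^{-2})$ and $O(k)$ on $\supp\cE^a$. They are $O(k^{-1/4})$ and $O(1)$ on $\supp w$.

\emph{Step 4 (absorbing the error).} Fix $x$ with $r_0/2\le r\le2$; for other $x$ the error vanishes. We use $s=y_1$ as the time parameter and put
\[
X(s)=\ell^{1/2}u(t,x),\qquad Y(s)=\ell^{5/2}\cE(t,x),\qquad\Omega(s)=\int_{-12}^sY\cdot X' .
\]
By \eqref{eq:balance}, $Y$ and $\Omega$ are supported in $[-11,11]$, and
\[
|\Omega|+|\Omega'|+|Y|(1+|X'|)\lesssim k^{-1/4}.
\]
On $[-R-1,R+1]$ we have $|X|\lesssim1$. For fixed $k$, all derivatives of $X$ and $Y$ are bounded there, uniformly in $x$.

By \eqref{eq:signs}, $s\mapsto U(s,r)$ embeds $[-R-1,R+1]$ in the meridian plane. Indeed, $U_1$ determines $|s|$, the sign of $U_r$ is that of $s$, and the velocity never vanishes. Let $\nu(s,r)$ be the unit normal of this curve. The meridional part $X^m$ of $X$ is within $O(k^{-1})$ of the curve in $C^1$. Hence there is $d_0\in(0,c_0/2)$, independent of $x$ and of large $k$, such that
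\[
(s,n)\mapsto X^m(s)+n\,\nu(s,r),\qquad|s|\le R+1,\quad|n|\le d_0,
\]
is an embedding whose inverse has uniformly bounded first derivatives. Through this inverse we regard $s$ and $n$ as functions of the meridional part of $v\in\R^3$.

Let $\zeta\in C_c^\infty((-1,1))$ equal $1$ near $0$, and let $0<d_1\le1$. Define
\[
W_1(x,v)=-\zeta\Bigl(\frac n{d_0}\Bigr)\Bigl[\Omega(s)+\zeta\Bigl(\frac{|v-X(s)|}{d_1}\Bigr)Y(s)\cdot\bigl(v-X(s)\bigr)\Bigr],
\]
extended by zero. This function is smooth in $(x,v)$ and supported in $\{r\le2,\ v_1\ge2c_0\}$. At $v=X(s)$,
\begin{equation}\label{eq:match}
\nabla_vW_1=-\Omega'\,\nabla_vs-Y+(Y\cdot X')\nabla_vs=-Y .
\end{equation}
The identity $\nabla_vW_1=-Y$ also holds at the times with $|y_1|\ge R$, because $|X|\le c_0/2$ there and both sides vanish.

The first term of $W_1$ depends only on the meridional part of $v$, which is bounded on its support. The second is supported where $|v|\lesssim1$. Therefore
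\[
|v\cdot\nabla_vW_1|\lesssim\sup\bigl(|\Omega|+|\Omega'|+|Y|(1+|X'|)+d_1|Y'|\bigr)\lesssim k^{-1/4},
\]
provided that $d_1$ is small in terms of $k$. For large $k$, \eqref{eq:margin} shows that $W=W_0+W_1$ satisfies $v\cdot\nabla_vW\ge0$. Since $W=0$ for $|v|\le c_0$, it follows that $W\ge0$. For the same reason, and because the Hessian of $W_1$ is bounded uniformly in $x$, we have $\|\partial_v^2W\|\le C_k|v|^4$.

\emph{Step 5 (conclusion).} Set
\[
F(x,u)=\vartheta\Bigl(\frac{x_*}{2x_1}\Bigr)\ell^{-3}W(x,\ell^{1/2}u)\quad\text{for }x_*<x_1<0,\qquad F=0\quad\text{otherwise}.
\]
This function vanishes when $|x_1||u|\le c_0$, so it is smooth across $\{x_1=0\}$. The three inequalities of the theorem follow from those for $W$.

Take $t_1<0$ so close to $0$ that the cut-off equals $1$ on $\cT\cap\{t\ge t_1\}$. On that set, \eqref{eq:match} gives $\PP u+f(x,u)=\cE-\cE=0$. At all other points with $t\ge t_1$ we have $\PP u=0$, and $f(x,u)=0$ by Lemma~\ref{lem:shrink}(i) and the support properties of $W$. Since $u$ is supported in $\{|x|\le\frac12\}$, where $a=0$, it solves \eqref{eq:main}.

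Finally, $|u|\ge c_0\ell^{-1/2}$ on $\cT\cap\{|y|\le1\}$. At time $t$ this set lies in $\{|x|\le|t|\}$ and has volume comparable to $\ell^3$. This proves \eqref{eq:conc}.
\end{proof}

\end{document}
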